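\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\td}{\mathrm d}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\oG}{\overline G}

\begin{document}

\title[A short proof of the sextuple law]
{A short proof of the sextuple law for the drawdown of a spectrally negative L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c and Pistorius found the joint law of six random variables attached to the
first time that the drawdown of a spectrally negative L\'evy process exceeds a given level.
We prove their theorem, in its full generality, without excursion theory, change of measure or
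discretisation. One inversion of a Laplace transform gives the resolvent of the drawdown, its
creeping probability and the expected discounted supremum. The strong Markov property then gives
the joint law.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{drawdown} $Y=\oX-X$ of a L\'evy process $X$ measures how far $X$ lies below its running
supremum $\oX$. Let $\tau_a$ be the first time that $Y$ exceeds $a>0$. For $X$ without positive
jumps, Mijatovi\'c and Pistorius \cite[Theorem~1]{MP} determined the law of
\[
\big(\tau_a,\ \oG_{\tau_a},\ \oX_{\tau_a},\ \uX_{\tau_a},\ a-Y_{\tau_a-},\ Y_{\tau_a}-a\big),
\]
where $\oG_{\tau_a}$ is the last time up to $\tau_a$ at which $X$ is at its supremum and $\uX$ is the
running infimum. This note gives a simpler proof of that \emph{sextuple law}. The quadruple law for
$X-\uX$ in \cite[Theorem~2]{MP} is a separate result and is not treated here.

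Formulas of this kind go back to Taylor \cite{Taylor} for Brownian motion and to Lehoczky
\cite{Lehoczky} for diffusions. For spectrally negative L\'evy processes, the transform of
$(\tau_a,Y_{\tau_a})$ is due to Avram, Kyprianou and Pistorius \cite{AKP}, and the resolvent of $Y$
killed at $\tau_a$ to Pistorius \cite{P}. The proof in \cite{MP} rests on It\^o's excursion theory.
It also uses an Esscher transform, takes the resolvent calculation from \cite{P}, and obtains the
creeping term as a limit of creeping probabilities of $X$. Li, Vu and Zhou \cite{LVZ} carried the
excursion method over to general drawdown levels.

Parts of the law have since been derived by more elementary means. The closest work is that of
Landriault, Li and Zhang \cite{LLZ1}. For L\'evy measures without atoms, they obtain the transform of
$(\tau_a,\oG_{\tau_a},\oX_{\tau_a},Y_{\tau_a})$ by Lehoczky's discretisation and a splitting of the path
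at $\oG_{\tau_a}$, and they indicate that a similar approximation would recover the sextuple law. In
\cite{LLZ2} they treat $(\tau_a,\oX_{\tau_a},Y_{\tau_a})$ by squeezing it between two-sided exit
problems, under a hypothesis which here requires the scale function to be differentiable at $a$.
Ivanovs \cite{Ivanovs} had reached the same triple by adding a second reflecting barrier, and
Mayerhofer \cite{Mayerhofer} gave a short derivation of the law of $\oX_{\tau_a}$.

We follow the martingale approach, which was applied to reflected processes in \cite{KP,NY}. Stopping
the Kella--Whitt martingale \cite{KW} at $\tau_a$ gives one equation with three unknowns: the resolvent
of $Y$, the discounted law of $Y_{\tau_a}$, and a constant. The first is carried by $[0,a]$ and the
second by $[a,\infty)$, so the inverted equation can be read on these two sets separately. On $[0,a]$
it gives the resolvent, at $a$ it gives the constant, and its right derivative at $a$ gives the creeping
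term. One regeneration argument then brings in $\oG_{\tau_a}$, $\oX_{\tau_a}$ and $\uX_{\tau_a}$ together.

The tools are classical. Expressing a resolvent through the scale function by inverting a transform is
in the tradition of Suprun \cite{Suprun}, and the constant just mentioned is known from the dividend
problem \cite{APP}. The regeneration lemma is a version of the splitting at the maximum of Greenwood and
Pitman \cite{GP}, written in the form of Az\'ema's formulas for last passage times \cite{Azema}; see
\cite{CNP} for such formulas for drawdowns of local martingales. Our contribution is the way these tools
are combined. No fluctuation identity for $Y$ is quoted.

Section~\ref{sec:prel} lists the standard facts about $X$ that we use. The theorem is stated in
Section~\ref{sec:law} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Let $X$ be a L\'evy process with no positive jumps whose paths are not monotone, and let
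$(\mathcal F_t)$ be its augmented natural filtration. Under $\P_x$ the process starts at $x$, and
$\P=\P_0$. We write $\Lambda$ for the L\'evy measure, $\sigma^2$ for the Gaussian coefficient,
$\psi(\theta)=\log\E[\te{\theta X_1}]$ for $\theta\ge0$, and $\Phi(q)$ for the largest root of
$\psi(\theta)=q$. Put
\[
\oX_t=\sup_{s\le t}X_s,\quad \uX_t=\inf_{s\le t}X_s,\quad
T_v^+=\inf\{t\ge0:X_t>v\},\quad T_u^-=\inf\{t\ge0:X_t<u\}.
\]
The following facts are in \cite[Chapters VI and VII]{Bertoin} and \cite[Sections 2 and 3]{KKR}; for the
second derivative see also \cite{CKS}.

\smallskip
\noindent\textbf{(F1)} For $q\ge0$ the \emph{scale function} $W^{(q)}$ vanishes on $(-\infty,0)$, is
continuous and strictly increasing on $[0,\infty)$ with $W^{(q)}(0)\ge0$, and satisfies
\[
\int_0^\infty\te{-\theta y}W^{(q)}(y)\,\td y=\frac1{\psi(\theta)-q},\qquad\theta>\Phi(q).
\]
It has a right derivative $W^{(q)\prime}_+$ on $(0,\infty)$. If $\sigma>0$, then
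$W^{(q)}\in C^2(0,\infty)$ and $W^{(q)}(\varepsilon)/\varepsilon\to2/\sigma^2$ as
$\varepsilon\downarrow0$.

\smallskip
\noindent\textbf{(F2)} We have $\E[\te{-T_z^+}]=\te{-\Phi(1)z}$ for $z\ge0$. For $q\ge0$ and $u\le x<v$,
\[
\E_x\big[\te{-qT_v^+};\,T_v^+<T_u^-\big]=\frac{W^{(q)}(x-u)}{W^{(q)}(v-u)}.
\]

\smallskip
\noindent\textbf{(F3)} If $W^{(q)}(0)>0$, then $X$ has bounded variation and $\P(T_0^->0)=1$. If
$\sigma=0$, then $X$ does not creep downwards: $\P(T_u^-<\infty,\,X_{T_u^-}=u)=0$ for all $u<0$.

\smallskip
We record two consequences of the absence of positive jumps. First, $\oX$ is continuous, and
$X_{T_v^+}=\oX_{T_v^+}=v$ whenever $v\ge X_0$ and $T_v^+<\infty$. For any measurable $H\ge0$ and any time
$\tau$, a change of variable gives
\begin{equation}\label{eq:change}
\int_0^\tau H_t\,\td\oX_t=\int_{X_0}^\infty H_{T_v^+}\,I_{\{T_v^+<\tau\}}\,\td v,
\end{equation}
where $I$ denotes an indicator. In particular $\td\oX$ is carried by $\{t:X_t=\oX_t\}$. Second, for each
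fixed $z\ge0$,
\begin{equation}\label{eq:touch}
T_z^+=\inf\{t\ge0:\oX_t\ge z\}\qquad\P\text{-a.s.}
\end{equation}
Indeed, (F2) gives $T_0^+=0$ a.s. For $z>0$ the right-hand side lies between $T_{z'}^+$ and $T_z^+$ for
all $z'<z$, and $\E[\te{-T_z^+}]$ is continuous in $z$.

\section{The sextuple law}\label{sec:law}

For $a>0$ define
\[
Y=\oX-X,\qquad\tau_a=\inf\{t\ge0:Y_t>a\},\qquad
\oG_t=\sup\{s\le t:X_s=\oX_s\text{ or }X_{s-}=\oX_s\}.
\]
Let $W^{(q)}(\td y)$ be the Stieltjes measure of $W^{(q)}$, which has mass $W^{(q)}(0)$ at zero, and set
\begin{align*}
\lambda(a,q)&=W^{(q)\prime}_+(a)/W^{(q)}(a),\\
R_a^{(q)}(\td y)&=\lambda(a,q)^{-1}W^{(q)}(\td y)-W^{(q)}(y)\,\td y,\qquad y\in[0,a],\\
\Delta^{(q)}(a)&=\tfrac{\sigma^2}{2}\big[W^{(q)\prime}(a)-\lambda(a,q)^{-1}W^{(q)\prime\prime}(a)\big],
\end{align*}
with $\Delta^{(q)}(a)=0$ if $\sigma=0$. By $\Lambda(y-a-\td h)$ we mean the image of $\Lambda$ under
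$j\mapsto h=y-a-j$.

\begin{theorem}[Mijatovi\'c and Pistorius]\label{thm:main}
Let $a>0$, $q,r\ge0$, $x\in\mathbb R$ and $-\infty\le u\le x$. Put $w=x\vee(u+a)$ and
\[
K(v)=\frac{W^{(q+r)}((x-u)\wedge a)}{W^{(q+r)}(a)}\;\lambda(a,q)\,\te{-\lambda(a,q+r)(v-w)}.
\]
On the set where $v\ge w$, $y\in[0,a]$ and $0<h\le v-u-a$,
\begin{multline}\label{eq:jump}
\E_x\big[\te{-q\tau_a-r\oG_{\tau_a}};\ \uX_{\tau_a}\ge u,\ \oX_{\tau_a}\in\td v,\
Y_{\tau_a-}\in\td y,\ Y_{\tau_a}-a\in\td h\big]\\
=K(v)\,\td v\;R_a^{(q)}(\td y)\,\Lambda(y-a-\td h),
\end{multline}
and for $v\ge w$,
\begin{equation}\label{eq:creep}
\E_x\big[\te{-q\tau_a-r\oG_{\tau_a}};\ \uX_{\tau_a}\ge u,\ \oX_{\tau_a}\in\td v,\ Y_{\tau_a}=a\big]
=K(v)\,\td v\;\Delta^{(q)}(a).
\end{equation}
\end{theorem}

\begin{remarks}
(i) The left-hand sides vanish outside the stated ranges, because $\oX_{\tau_a}\ge x$ and
$\uX_{\tau_a}\le\oX_{\tau_a}-Y_{\tau_a}$. The proof also shows that $Y_{\tau_a-}=a$ a.s.\ on
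$\{Y_{\tau_a}=a\}$. Hence the two formulas determine the law of the sextuple.

\smallskip
\noindent(ii) No regularity of $\Lambda$ is assumed, and $W^{(q)}$ need not be differentiable at $a$. For
instance, let $X_t=t-aN_t$ with $N$ a Poisson process of rate $\beta$. Then $W^{(0)}$ has left derivative
$\beta\te{\beta a}$ and right derivative $\beta(\te{\beta a}-1)$ at $a$. Such cases need no separate
treatment below.
\end{remarks}

\section{Proofs}\label{sec:proofs}

Write $\tau=\tau_a$ and $G=\oG_{\tau_a}$. We have $Y\le a$ on $[0,\tau)$ and $Y_\tau\ge a$. Also
$\E[\tau]<\infty$: there is $t_0$ with $\P(X_{t_0}<-a)>0$, and $\tau\le nt_0$ as soon as
$X_{nt_0}-X_{(n-1)t_0}<-a$. Since $\oX$ is continuous, the jumps of $Y$ are those of $-X$.

\subsection{The drawdown at its passage time}
For $q\ge0$ define
\[
U(\td y)=\E\int_0^\tau\te{-qt}I_{\{Y_t\in\td y\}}\,\td t,\qquad
\nu(\td z)=\E[\te{-q\tau};\,Y_\tau\in\td z],\qquad
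\ell_q=\E\int_0^\tau\te{-qt}\,\td\oX_t.
\]
The finite measures $U$ and $\nu$ are carried by $[0,a]$ and $[a,\infty)$ respectively. The compensation
formula for the jumps of $X$ \cite[Section O.5]{Bertoin} gives, for Borel $f\ge0$,
\begin{equation}\label{eq:comp}
\E\sum_{t\le\tau:\ Y_t\ne Y_{t-}}\te{-qt}f(Y_{t-},Y_t)=\iint f(y,y-j)\,U(\td y)\,\Lambda(\td j).
\end{equation}

\begin{lem}\label{lem:laplace}
We have $\ell_q=1/\lambda(a,q)\in(0,\infty)$, $U=R_a^{(q)}$ and $\nu(\{a\})=\Delta^{(q)}(a)$.
\end{lem}

\begin{proof}
Write $W=W^{(q)}$ and $\ell=\ell_q$.

\smallskip
\noindent\textit{Step (1): one equation.}
Let $\theta>\Phi(q)$. The process $\te{-qt-\theta Y_t}$ is the product of the martingale
$\te{\theta X_t-\psi(\theta)t}$ and the continuous finite variation process
$\te{(\psi(\theta)-q)t-\theta\oX_t}$. As $\td\oX$ is carried by $\{Y=0\}$, integration by parts shows that
\[
\te{-qt-\theta Y_t}-1-(\psi(\theta)-q)\int_0^t\te{-qs-\theta Y_s}\,\td s
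+\theta\int_0^t\te{-qs}\,\td\oX_s
\]
is a local martingale starting at zero. Take expectations at $\tau\wedge\rho_n$, where $(\rho_n)$ is a
localising sequence, and let $n\to\infty$. The first term is bounded, both integrals increase with $n$,
and the first integral is at most $\tau$. We obtain $\ell<\infty$ and, with a hat denoting the Laplace
transform,
\[
\widehat U(\theta)+\frac1{\psi(\theta)-q}=\frac{\ell\,\theta+\widehat\nu(\theta)}{\psi(\theta)-q}.
\]
By (F1) and the uniqueness of Laplace transforms, as measures on $[0,\infty)$,
\begin{equation}\label{eq:key}
U(\td y)+W(y)\,\td y=\ell\,W(\td y)+\Big(\int W(y-z)\,\nu(\td z)\Big)\td y.
\end{equation}
The last integral vanishes for $y<a$, so
\begin{equation}\label{eq:inside}
U(\td y)=\ell\,W(\td y)-W(y)\,\td y\qquad\text{on }[0,a].
\end{equation}
On $(a,\infty)$ it is $U$ that vanishes. The two densities in \eqref{eq:key} are right-continuous in
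$y$, so
\begin{equation}\label{eq:outside}
\int_{[a,y]}W(y-z)\,\nu(\td z)=W(y)-\ell\,W_+'(y)\qquad\text{for every }y\ge a.
\end{equation}

\smallskip
\noindent\textit{Step (2): if $\sigma=0$, then $\nu(\{a\})=0$.}
We transfer (F3) from $X$ to $Y$. On $\{Y_\tau=a\}$ the supremum $\oX$ is constant just after $\tau$, so
$X$ enters $(-\infty,X_\tau)$ immediately after $\tau$. If $W(0)>0$, this has probability zero by (F3) and
the strong Markov property.

If $W(0)=0$, then $U$ has no atoms by \eqref{eq:inside}, while $\Lambda$ has at most countably many. So
\eqref{eq:comp} with $f(y,z)=I_{\{z=a\}}$ shows that $Y_{\tau-}=a$ a.s.\ on $\{Y_\tau=a\}$, whatever the
value of $\sigma$. On this event $\oX$ is therefore constant near $\tau$. Since $U(\{a\})=0$ and $Y$ is
right-continuous, there is a.s.\ a rational $t<\tau$ with $\oX_t=\oX_\tau$ and $Y_t<a$. Then
$X_{t+\cdot}-X_t$ creeps below the negative level $Y_t-a$. For $\sigma=0$ this has probability zero for
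each $t$, by (F3) and the Markov property at $t$.

\smallskip
\noindent\textit{Step (3): the equation at $a$.}
At $y=a$ the left-hand side of \eqref{eq:outside} is $W(0)\,\nu(\{a\})$. This is zero, by Step~(2) if
$\sigma=0$ and because $W(0)=0$ if $\sigma>0$. Hence $\ell\,W_+'(a)=W(a)>0$, which identifies $\ell$, and
\eqref{eq:inside} becomes $U=R_a^{(q)}$.

Finally let $\sigma>0$. At $y=a+\varepsilon$ the left-hand side of \eqref{eq:outside} lies between
$W(\varepsilon)\,\nu(\{a\})$ and $W(\varepsilon)\,\nu([a,a+\varepsilon])$. Taking right derivatives at $a$
and using (F1), we get
\[
\frac2{\sigma^2}\,\nu(\{a\})=W'(a)-\ell\,W''(a).\qedhere
\]
\end{proof}

\subsection{Splitting at the last supremum}

\begin{lem}\label{lem:split}
For $q\ge0$, bounded Borel $f\ge0$ and predictable $H\ge0$,
\[
\E_x\big[H_G\,\te{-q(\tau-G)}f(Y_{\tau-},Y_\tau)\big]
=\lambda(a,q)\,\E\big[\te{-q\tau}f(Y_{\tau-},Y_\tau)\big]\ \E_x\int_0^\tau H_t\,\td\oX_t.
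\]
\end{lem}

\begin{proof}
Put $\xi=\te{-q(\tau-G)}f(Y_{\tau-},Y_\tau)$ and $c=\E[\xi]/\ell_0$, where $\ell_0=\E[\oX_\tau]$. It is
enough to prove
\begin{equation}\label{eq:prop}
\E_x[H_G\,\xi]=c\;\E_x\int_0^\tau H_t\,\td\oX_t,
\end{equation}
because the choice $H_t=\te{-qt}$ and Lemma~\ref{lem:laplace} then identify $c$. Since $T_0^+=0$ $\P$-a.s.,
we have $G>0$ a.s. Both sides of \eqref{eq:prop} thus define finite measures on the predictable
$\sigma$-field of $(0,\infty)\times\Omega$. By the $\pi$--$\lambda$ theorem we may take
$H_t=I_A\,I_{\{t>s\}}$ with $s\ge0$ and $A\in\mathcal F_s$.

Let $D=\inf\{t\ge s:X_t>\oX_s\}$. When $D$ is finite, $X_D=\oX_D=\oX_s$. On $\{D<\tau\}$ the drawdown of
$X'=X_{D+\cdot}-X_D$ is therefore $Y_{D+\cdot}$. With primes marking quantities computed from $X'$, on this
event we have
\[
\tau=D+\tau',\qquad G=D+G'>s,\qquad\xi=\xi',\qquad\oX_\tau-\oX_s=\overline{X'}_{\tau'}.
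\]
Conversely, if $G>s$, then the supremum of $X_{s+\cdot}-X_s$ reaches $Y_s$ by time $\tau-s$. By
\eqref{eq:touch} and the Markov property at $s$, this forces $D\le\tau$ a.s., and $D\ne\tau$ because
$Y_D=0$. Hence $\{G>s\}=\{D<\tau\}$ a.s. Off $\{D<\tau\}$ we have $\oX_\tau=\oX_{s\wedge\tau}$. The strong
Markov property at $D$ now gives
\[
\E_x[H_G\,\xi]=\P_x(A,\,D<\tau)\,\E[\xi],\qquad
\E_x\int_0^\tau H_t\,\td\oX_t=\P_x(A,\,D<\tau)\,\ell_0,
\]
which is \eqref{eq:prop}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $p=q+r$ and $g(z)=\E[\te{-pT_z^+};\,T_z^+<\tau]$ for $z\ge0$. The function $g$ is non-increasing, and
$g(z+z')=g(z)g(z')$ by the strong Markov property at $T_z^+$, where $Y=0$. By \eqref{eq:change} and
Lemma~\ref{lem:laplace}, $\int_0^\infty g(z)\,\td z=\ell_p=1/\lambda(a,p)$. Hence
$g(z)=\te{-\lambda(a,p)z}$.

Let $v>w$. Before $T_w^+$, the constraint $X\ge u$ implies $Y\le a$; this stage is empty if $w=x$. After
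$T_w^+$, the constraint $Y\le a$ implies $X\ge u$. So (F2) and the strong Markov property at $T_w^+$ give
\begin{equation}\label{eq:rise}
\E_x\big[\te{-pT_v^+};\,T_v^+<\tau\wedge T_u^-\big]
=\frac{W^{(p)}((x-u)\wedge a)}{W^{(p)}(a)}\,g(v-w)=\frac{K(v)}{\lambda(a,q)}.
\end{equation}

Apply Lemma~\ref{lem:split} to $H_t=\te{-pt}\,\phi(\oX_t)\,I_{\{\uX_{t-}\ge u\}}$, where $\phi\ge0$ is Borel
and vanishes on $(-\infty,w)$. Note that $\oX_G=\oX_\tau$. Evaluating the integral by \eqref{eq:change} and
\eqref{eq:rise}, we obtain
\begin{multline}\label{eq:product}
\E_x\big[\te{-q\tau-rG}\,\phi(\oX_\tau)\,f(Y_{\tau-},Y_\tau);\ \uX_{G-}\ge u\big]\\
=\int_w^\infty\phi(v)K(v)\,\td v\ \cdot\ \E\big[\te{-q\tau}f(Y_{\tau-},Y_\tau)\big].
\end{multline}
For $f(y,z)=I_{\{z=a\}}$ the last factor is $\Delta^{(q)}(a)$, by Lemma~\ref{lem:laplace}. If $f(y,z)$
vanishes for $z\le a$, then only $t=\tau$ contributes to the sum in \eqref{eq:comp}, and therefore
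\[
\E\big[\te{-q\tau};\,Y_{\tau-}\in\td y,\ Y_\tau-a\in\td h\big]=R_a^{(q)}(\td y)\,\Lambda(y-a-\td h),
\qquad h>0.
\]
Thus \eqref{eq:product} gives \eqref{eq:jump} and \eqref{eq:creep} with $\uX_{G-}$ in place of $\uX_\tau$.

Finally, on $[G,\tau]$ we have $X_t=\oX_\tau-Y_t\ge X_\tau$, so $\uX_\tau=\uX_{G-}\wedge X_\tau$. In the
stated ranges $X_\tau=v-a-h\ge u$, with $h=0$ in the case of \eqref{eq:creep}. There the events
$\{\uX_\tau\ge u\}$ and $\{\uX_{G-}\ge u\}$ coincide, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{AKP} F. Avram, A. E. Kyprianou and M. R. Pistorius, Exit problems for spectrally negative L\'evy
processes and applications to (Canadized) Russian options, \emph{Ann. Appl. Probab.} 14 (2004), 215--238.

\bibitem{APP} F. Avram, Z. Palmowski and M. R. Pistorius, On the optimal dividend problem for a spectrally
negative L\'evy process, \emph{Ann. Appl. Probab.} 17 (2007), 156--180.

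\bibitem{Azema} J. Az\'ema, Quelques applications de la th\'eorie g\'en\'erale des processus I,
\emph{Invent. Math.} 18 (1972), 293--336.

\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{CKS} T. Chan, A. E. Kyprianou and M. Savov, Smoothness of scale functions for spectrally negative
L\'evy processes, \emph{Probab. Theory Related Fields} 150 (2011), 691--708.

\bibitem{CNP} P. Cheridito, A. Nikeghbali and E. Platen, Processes of class Sigma, last passage times and
drawdowns, arXiv:0910.5493.

\bibitem{GP} P. Greenwood and J. Pitman, Fluctuation identities for L\'evy processes and splitting at the
maximum, \emph{Adv. Appl. Probab.} 12 (1980), 893--902.

\bibitem{Ivanovs} J. Ivanovs, A new approach to fluctuations of reflected L\'evy processes,
arXiv:1004.3857.

\bibitem{KW} O. Kella and W. Whitt, Useful martingales for stochastic storage processes with L\'evy input,
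\emph{J. Appl. Probab.} 29 (1992), 396--403.

\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero, The theory of scale functions for spectrally
negative L\'evy processes, in \emph{L\'evy Matters II}, Springer, 2012, 97--186.

\bibitem{KP} A. E. Kyprianou and Z. Palmowski, A martingale review of some fluctuation theory for
spectrally negative L\'evy processes, in \emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in
Math. 1857, Springer, 2005, 16--29.

\bibitem{LLZ1} D. Landriault, B. Li and H. Zhang, On magnitude, asymptotics and duration of drawdowns for
L\'evy models, \emph{Bernoulli} 23 (2017), 432--458.

\bibitem{LLZ2} D. Landriault, B. Li and H. Zhang, A unified approach for drawdown (drawup) of
time-homogeneous Markov processes, arXiv:1702.07786.

\bibitem{Lehoczky} J. P. Lehoczky, Formulas for stopped diffusion processes with stopping times based on
the maximum, \emph{Ann. Probab.} 5 (1977), 601--607.

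\bibitem{LVZ} B. Li, N. L. Vu and X. Zhou, Exit problems for general draw-down times of spectrally negative
L\'evy processes, arXiv:1702.07259.

\bibitem{Mayerhofer} E. Mayerhofer, Three essays on stopping, \emph{Risks} 7 (2019), 105.

\bibitem{MP} A. Mijatovi\'c and M. R. Pistorius, On the drawdown of completely asymmetric L\'evy processes,
\emph{Stochastic Process. Appl.} 122 (2012), 3812--3836; arXiv:1103.1460.

\bibitem{NY} L. Nguyen-Ngoc and M. Yor, Some martingales associated to reflected L\'evy processes, in
\emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. 1857, Springer, 2005, 42--69.

\bibitem{P} M. R. Pistorius, On exit and ergodicity of the spectrally one-sided L\'evy process reflected at
its infimum, \emph{J. Theoret. Probab.} 17 (2004), 183--220.

\bibitem{Suprun} V. N. Suprun, Problem of destruction and resolvent of a terminating process with
independent increments, \emph{Ukrainian Math. J.} 28 (1976).

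\bibitem{Taylor} H. M. Taylor, A stopped Brownian motion formula, \emph{Ann. Probab.} 3 (1975), 234--246.

\end{thebibliography}

\end{document}
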